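\documentclass[a4paper,oneside,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbf R}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sg}{\operatorname{sign}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fa}{\mathfrak a_\ve}

\title[Selective stimulation of myelinated axons]{Selective stimulation at polynomial cost by five electrodes for a model of myelinated axons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which patterns of activity can be produced in a nerve by currents applied to its surface. The nerve is a three-dimensional bundle of myelinated axons coupled through the extracellular medium. The Ranvier nodes carry channels of Hodgkin--Huxley type with bounded rates. We prove that five small electrodes, in arbitrary positions and with generic profiles, can impose independently prescribed smooth signals on groups of axons of diameter $r$, at any depth. The mean square error is at most $\eta$, for the gating variables at all times and for the voltage outside a set of times of measure $\eta$. The currents are bounded by a power of $1/(r\eta)$ and do not depend on the number of axons, once this number is large. For a passive membrane, by contrast, most groups of diameter $r$ cannot be addressed with currents smaller than $e^{c/r}$.
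\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A peripheral nerve contains thousands of axons, and neighboring groups of them may serve different muscles or organs. Electrical stimulation can restore a lost function only if it reaches the right group and leaves the others alone. Electrodes inserted into the nerve damage it, so one would like to work from the surface, with few contacts. The question is then whether a group lying deep inside the nerve can be selected, and how large the currents must be.

The membrane of an axon is described by the equations of Hodgkin and Huxley \cite{HH}. An applied field enters them through the activating function, the second derivative of the applied potential along the fiber \cite{McN,Rat}. In a homogeneous conductor this function obeys the maximum principle, so it is strongest at the surface; see \cite{HvH} for the corresponding statement about the field strength. Several methods try to get around this by shaping the stimulus in time, among them conditioning prepulses \cite{GM} and temporal interference \cite{Gr,CG}. Simulations attribute the effect of the latter to rectification by ion channels \cite{Mi}. Its mathematical analysis has dealt with a single FitzHugh--Nagumo cable or neuron \cite{Ce,PCS}.

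Jerez-Hanckes, Pettersson and Rybalko \cite{JPR} derived the cable equation from a three-dimensional model of one myelinated axon, with the response of nerves to stimulation as their motivation. For bundles, a bidomain model was obtained in \cite{JMPR} and a multidomain model for random geometries in \cite{PRR}. These works find the response to a given current. They do not say which responses can be obtained.

Control theory offers related results. The one-dimensional monodomain equations can be controlled by an interior source whose support sweeps the whole domain \cite{KS}. The method of Agrachev and Sarychev \cite{AS} gives approximate controllability of parabolic equations by finitely many forces \cite{GHM,Ne}. These theorems are qualitative, and use trigonometric forces and a dominant polynomial nonlinearity. Separation of points is known to govern the control of ensembles by a common input \cite{ABS,LZT}. For the heat equation with a localized control, the cost of approximate controllability is exponential in the inverse accuracy \cite{FZ}.

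In the present work we answer the question of selectivity for the three-dimensional model of a bundle. Five fixed electrodes can make the membrane follow any prescribed smooth signals, chosen independently in different groups of axons. In other words, the nerve can be voltage-clamped from outside. The currents grow polynomially with the resolution and the accuracy, whereas for a passive membrane they must grow exponentially. To our knowledge, no selectivity theorem with a fixed number of electrodes and such a bound was known, for the microscopic model or for its limits.

The mechanism is the following. A short burst which polarizes the membrane in proportion to a function $f(x)$ hardly moves the gates, but leaves behind a charge proportional to $|f(x)|$. Reversing the burst in time reverses the sign of this charge. Linear combinations of five activating functions span only a five-dimensional space, but their absolute values span a dense one. The use of large short controls is borrowed from \cite{AS,GHM,Ne}. Approximation through the cosine transform is familiar from the theory of neural networks \cite{Ba}. The count of electrodes follows the idea of the probabilistic embedding theorem of \cite{BGS}, and the lower bound is a dimension count in the spirit of \cite{Ma}.

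The plan of the paper is this. Section \ref{sec:setup} contains the model and the results, the main one being Theorem \ref{th:main}. In Section \ref{sec:apriori} we reduce the problem to the nodes and estimate the effect of the microstructure. Section \ref{sec:aux} deals with the electrodes and with approximation by absolute values. The currents are constructed in Section \ref{sec:just}, and the passive membrane is treated in Section \ref{sec:passive}.

\section{Problem setup}
\label{sec:setup}

The nerve occupies $\Omega=(0,L)\times(0,1)^2$, with lateral boundary $\Sigma$ and bases $x_1=0$, $x_1=L$. We write $x=(x_1,x')$ and $\partial_j=\partial/\partial x_j$. The numbers $L$ and $1/\ve$ are integers.

The periodicity cell $Y=(0,1)^3$ has three parts. The intracellular part is $Y_i=(0,1)\times D$, where $D$ is a disk centered at $(\frac12,\frac12)$. The myelin $Y_m$ is a solid of revolution about the same axis, and covers the lateral surface of $Y_i$ except for a ring $\Gamma$, the Ranvier node. The closure of $Y_i\cup Y_m$ does not meet the four lateral faces of $Y$. The rest of $Y$ is the extracellular part $Y_e$. We assume that $Y_e$ and its periodic extension are connected Lipschitz domains. Filling $\Omega$ with copies of $\ve Y$ gives the domains $\Omega_{i,\ve}$, $\Omega_{e,\ve}$, the nodes $\Gamma_\ve$ and the surface $\Gamma_{m,\ve}$ of the myelin. There are $\ve^{-2}$ axons. As in \cite{JMPR}, the myelin is an insulator.

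There are $n$ electrodes. The $k$th has a fixed profile $b_k$ on $\Sigma$ and carries the current density $J_k(t)b_k(x)$. The bases are grounded. The potential $u_\ve$, its jump $v_\ve=[u_\ve]=u^i_\ve-u^e_\ve$ and the vector of gating variables $g_\ve$ solve, for $0<t<T$,
\begin{equation}\label{eq:micro}
\begin{aligned}
&\Delta u_\ve=0 &&\text{in }\Omega_{i,\ve}\cup\Omega_{e,\ve},\\
&-\sigma_i\partial_\nu u^i_\ve=-\sigma_e\partial_\nu u^e_\ve=\ve|\Gamma|^{-1}\big(\partial_tv_\ve+I(v_\ve,g_\ve)\big) &&\text{on }\Gamma_\ve,\\
&\partial_tg_\ve=K(v_\ve,g_\ve) &&\text{on }\Gamma_\ve,\\
&\partial_\nu u_\ve=0 &&\text{on }\Gamma_{m,\ve},\\
&\sigma_e\partial_\nu u^e_\ve=J(t)\cdot b(x) &&\text{on }\Sigma,\\
&u_\ve=0 &&\text{on the bases},
\end{aligned}
\end{equation}
with $v_\ve=0$ and $g_\ve=g^0\in[0,1]^m$ at $t=0$. Here $\sigma_i,\sigma_e>0$, and $\nu$ points out of the axons on $\Gamma_\ve$ and out of $\Omega$ on $\Sigma$. The unit capacitance and the factor $|\Gamma|^{-1}$ only fix the units.

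We equip $\Gamma_\ve$ with the measure $\ve|\Gamma|^{-1}ds$, which gives each node the volume $\ve^3$ of its cell. The corresponding $L^2$ product and norm are $(\cdot,\cdot)_\ve$ and $\|\cdot\|_\ve$. Let $\mathcal H_\ve$ consist of the functions in $H^1(\Omega_{i,\ve}\cup\Omega_{e,\ve})$ vanishing on the bases, and let
\[
\mathcal E(u,\phi)=\sigma_i\int_{\Omega_{i,\ve}}\nabla u\cdot\nabla\phi\,dx+\sigma_e\int_{\Omega_{e,\ve}}\nabla u\cdot\nabla\phi\,dx .
\]
A weak solution has $u_\ve\in L^2(0,T;\mathcal H_\ve)$ and $v_\ve\in C([0,T];L^2(\Gamma_\ve))$, satisfies the equation for $g_\ve$ at almost every point of $\Gamma_\ve$, and
\begin{equation}\label{eq:weak}
\frac d{dt}(v_\ve,[\phi])_\ve+\mathcal E(u_\ve,\phi)+(I(v_\ve,g_\ve),[\phi])_\ve=\int_\Sigma J\cdot b\,\phi\,ds,\qquad\phi\in\mathcal H_\ve .
\end{equation}

Our hypotheses on the membrane are the following.
\begin{itemize}
\item[(H1)] $I(v,g)=G(g)v-R(g)$, where $G,R\in C^2([0,1]^m)$ and $G\ge0$.
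\item[(H2)] $K_k(v,g)=\alpha_k(v)(1-g_k)-\beta_k(v)g_k$. The rates $\alpha_k,\beta_k$ are nonnegative, bounded and Lipschitz, and tend to limits as $v\to\pm\infty$ with error $O(1/|v|)$.
\item[(H3)] Put $K^\pm(g)=K(\pm\infty,g)$ and
\[
\gamma(g)=\tfrac12\nabla G(g)\cdot\big(K^+(g)-K^-(g)\big).
\]
There are $\Lambda>0$ and a compact set $\mathcal K\subset[0,1]^m$ such that $\gamma\neq0$ on $\mathcal K$, and the solution of $g'=K(V(t),g)$, $g(0)=g^0$, stays in $\mathcal K$ whenever $|V|\le\Lambda$.
\end{itemize}

\begin{remark}
Hypothesis (H3) says that the membrane rectifies: its conductance changes at different speeds under strong depolarization and strong hyperpolarization. For the kinetics of \cite{JPR}, with $G=\sum H_k(g_k)$ and $K=F(v)-\alpha g$, $0\le F_k\le\alpha$, we have $2\gamma=\sum H_k'(g_k)(F_k(+\infty)-F_k(-\infty))$. This is positive for sigmoidal $F_k$ and $H_k'>0$.

The hypotheses also hold, for any $\Lambda$, for the original Hodgkin--Huxley model starting from rest, if its rates are held constant beyond $\pm v_*$ and $v_*$ is large enough. Indeed, for $|V|\le\Lambda$ the gates stay in a compact subset of $(0,1)^3$ independent of $v_*$. There the contributions to $\gamma$ of sodium activation, sodium inactivation and potassium activation are at least $ce^{v_*/18}$, $-Ce^{v_*/20}$ and $0$, respectively.
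\end{remark}

To state the hypothesis on the electrodes we need the effective conductivities. For $j=1,2,3$ let $N_j$ be periodic and harmonic in $Y_e$, and such that $q_j=\sigma_e(\mathbf e_j+\nabla N_j)$ has no flux through the myelin and the node. Set
\[
A_e\mathbf e_j=\int_{Y_e}q_j\,dy,\qquad a=\sigma_i|D|,\qquad A=A_e+a\,\mathbf e_1\otimes\mathbf e_1 .
\]
These matrices are positive definite, and diagonal because of the mirror symmetries of the cell. The potential $\Phi_k$ and the activating function $h_k$ of the $k$th electrode are defined by
\[
\dv A\nabla\Phi_k=0\ \text{in }\Omega,\quad A\nabla\Phi_k\cdot\nu=b_k\ \text{on }\Sigma,\quad\Phi_k=0\ \text{on the bases},\quad h_k=a\,\partial_1^2\Phi_k .
\]
We require that the direction of the vector $h=(h_1,\dots,h_n)$ determine most points.
\begin{itemize}
\item[(H4)] $\Phi_k\in C^3(\overline\Omega)$, and there is $\kappa_0$ with the following property. For every small $\delta>0$ there is a set $X_\delta\subset\Omega$ such that $|\Omega\setminus X_\delta|\le\delta$ and
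\[
|h(x)-\lambda h(\tilde x)|\ge\delta^{\kappa_0}\quad\text{for }x\in X_\delta,\ \tilde x\in\overline\Omega,\ |x-\tilde x|\ge\delta,\ |\lambda|\le1 .
\]
\end{itemize}
Note that $h$ is then Lipschitz and, by the equation for $\Phi_k$, vanishes on the bases.

Finally we describe the signals to be imposed. Fix any $\Lambda_1>0$.

\begin{definition}
A function $V(t,x)$ on $[0,T]\times\overline\Omega$ is a \emph{target of resolution} $r\in(0,1]$ if
\begin{itemize}
\item[(i)] $|V|\le\Lambda$, $V(0,\cdot)=0$, and $V=\partial_1^2V=0$ on the bases;
\item[(ii)] the derivatives $\partial_t^j\partial_1^kV$, $0\le j+k\le5$, are continuous, bounded by $\Lambda_1$, and Lipschitz in $x'$ with constant $\Lambda_1/r$.
\end{itemize}
Its gating variables $\bar g(t,x)$ are given by $\partial_t\bar g=K(V,\bar g)$, $\bar g(0,\cdot)=g^0$.
\end{definition}

A target need not solve any equation, and its values on axons at a distance of order $r$ from each other may be unrelated. We can now state the main result.

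\begin{theorem}\label{th:main}
Assume {\rm(H1)--(H4)}. There are $\kappa,\eta_0>0$ such that the following holds for all $r\in(0,1]$ and $\eta\in(0,\eta_0)$. For every target $V$ of resolution $r$ there are Lipschitz currents $J:[0,T]\to\rr^n$ with
\[
\max|J|\le(r\eta)^{-\kappa},\qquad\int_0^TJ\,dt=0,
\]
and a set $\mathcal T\subset[0,T]$ with $T\in\mathcal T$ and $|[0,T]\setminus\mathcal T|\le\eta$, such that for all $\ve\le(r\eta)^\kappa$ the solution of \eqref{eq:micro} satisfies
\begin{equation}\label{eq:main}
\sup_{t\in\mathcal T}\|v_\ve(t)-V(t)\|_\ve+\Big\|\sup_{0\le t\le T}|g_\ve-\bar g|\Big\|_\ve\le\eta .
\end{equation}
Neither $J$ nor $\mathcal T$ depends on $\ve$.
\end{theorem}

Five electrodes of any size, placed anywhere, are enough.

\begin{theorem}\label{th:five}
Let $\Sigma_1,\dots,\Sigma_5$ be nonempty open subsets of the open lateral faces of $\Omega$. The profiles $(b_1,\dots,b_5)$ satisfying {\rm(H4)} are dense in $\prod_kC_c^\infty(\Sigma_k)$.
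\end{theorem}

The proof shows that almost every small random perturbation of given profiles will do. An explicit arrangement with four current sources is given in Remark \ref{rem:four}.

\begin{corollary}\label{cor:select}
Assume {\rm(H1)--(H4)} and $K(0,g^0)=0$. Let $V_*(t,x_1)$ be a target independent of $x'$, with gating variables $g_*$. Divide the cross-section into squares of side $r$, and let $\omega$ be any union of them. Put $(\hat v,\hat g)=(V_*,g_*)$ for $x'\in\omega$ and $(\hat v,\hat g)=(0,g^0)$ otherwise. For $\eta<\eta_0$ there are currents with $\max|J|\le(r\eta)^{-3\kappa}$ and a set $\mathcal T$ as in Theorem \ref{th:main} such that, for $\ve\le(r\eta)^{3\kappa}$,
\[
\sup_{t\in\mathcal T}\|v_\ve(t)-\hat v(t)\|_\ve+\Big\|\sup_{0\le t\le T}|g_\ve-\hat g|\Big\|_\ve\le C\eta .
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:main} to $V=\min\{1,\dist(x',\rr^2\setminus\omega)/(r\eta^2)\}\,V_*$, a target of resolution $r\eta^2$. The pair $(V,\bar g)$ differs from $(\hat v,\hat g)$ only on a part of $\Gamma_\ve$ of measure at most $C\eta^2$.
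\end{proof}

Take for $V_*$ a travelling spike. By Chebyshev's inequality, all axons but a fraction $C\eta$ then behave as prescribed, with root mean square error $\sqrt\eta$ over their nodes. The gates of the axons in $\omega$ go through the spike, and those of the other axons stay at rest during the whole stimulation.

The polynomial bound is due to the ion channels, as our last theorem shows.

\begin{theorem}\label{th:passive}
Let $I=Gv$ with a constant $G\ge0$, let $b_1,\dots,b_n\in L^2(\Sigma)$ be arbitrary, and let $c_0>0$. There are $c,r_0>0$, independent of $\ve$, with the following property. Divide the cross-section into squares of side $r<r_0$. For each square $p$ let $f_p\in L^2(\Gamma_\ve)$ vanish for $x'\notin p$ and satisfy $\|f_p\|_\ve\ge c_0r$. Then, for at least half of the squares,
\[
\|v_\ve(T)-f_p\|_\ve\le\tfrac12\|f_p\|_\ve\quad\text{implies}\quad\|J\|_{L^\infty(0,T)}\ge e^{c/r}.
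\]
\end{theorem}

If the $f_p$ are translates of a smooth bump of width $r$ in $x'$, Theorem \ref{th:main} with $\eta=c_0r/2$ reaches each of them, for a rectifying membrane and small $\ve$, with currents at most $Cr^{-2\kappa}$.

\begin{remark}
The exceptional times in \eqref{eq:main} are intrinsic to the problem. The bidomain model corresponding to \eqref{eq:micro}, cf.\ \cite{JMPR}, is
\begin{equation}\label{eq:macro}
\partial_tv-a\partial_1^2(v+U)+I(v,g)=J\cdot h,\qquad\dv A\nabla U=-a\partial_1^2v,\qquad\partial_tg=K(v,g),
\end{equation}
where $A\nabla U\cdot\nu=0$ on $\Sigma$ and $U=0$ on the bases. Suppose that solutions of \eqref{eq:macro} converge to $V$ in $L^2((0,T)\times\Omega)$. Passing to the limit in distributions, we see that $V$ itself solves \eqref{eq:macro} with a right-hand side in the span of $h_1,\dots,h_n$. This fails for most targets.
\end{remark}

\begin{remark}
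Theorem \ref{th:main} is a statement about the model \eqref{eq:micro}, and is not a clinical protocol. During the bursts the voltage is polynomially large, far outside the range in which membrane models are calibrated, and electroporation is ignored. Unbounded rates are not covered. We do not optimize $\kappa$. The condition $\ve\le(r\eta)^\kappa$ allows groups whose diameter is a small power of $\ve$, but not single axons.
\end{remark}

The proof of Theorem \ref{th:main} has three steps. We find the distributed source $S$ which would make $V$ a solution, and remove the microstructure by a linear estimate (Lemmas \ref{lm:source} and \ref{lm:hom}). We approximate $S/\gamma(\bar g)$ by a combination of functions $|\xi\cdot h|$, $\xi\in\rr^n$ (Lemma \ref{lm:ridge}). We then produce each term of this combination by bursts (Lemma \ref{lm:rect}). Throughout, $C$ and $c$ are positive constants independent of $\ve$, $r$, $\eta$ and the target. A quantity is called \emph{polynomially bounded} if it is at most a fixed power of $1/(r\eta)$.

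\section{A priori estimates}
\label{sec:apriori}

The domain $Y_i$ contains a straight tube parallel to $\mathbf e_1$, and $Y_e$ contains straight tubes crossing the cell in all three coordinate directions. The one-dimensional Friedrichs and trace inequalities along these tubes, together with the rescaled Poincar\'e and trace inequalities in each cell, give
\begin{equation}\label{eq:fried}
\|\phi\|_{L^2(\Omega_{i,\ve}\cup\Omega_{e,\ve})}+\|\phi^i\|_\ve+\|\phi^e\|_\ve+\|\phi\|_{L^2(\Sigma)}\le C\,\mathcal E(\phi,\phi)^{1/2},\qquad\phi\in\mathcal H_\ve .
\end{equation}

Let $\mathcal V_\ve\subset H^{1/2}(\Gamma_\ve)$ be the space of jumps of functions in $\mathcal H_\ve$. For $w\in\mathcal V_\ve$ let $P_\ve w\in\mathcal H_\ve$ be the function of least energy with jump $w$. It is $\mathcal E$-orthogonal to all functions without jump. Put
\[
\fa(v,w)=\mathcal E(P_\ve v,P_\ve w),\qquad\ell_k(w)=\int_\Sigma b_kP_\ve w\,ds .
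\]
Then $\mathcal E(u,P_\ve w)=\fa([u],w)$ for all $u\in\mathcal H_\ve$. By \eqref{eq:fried} the form $\fa$ is closed and coercive, so it defines a positive self-adjoint operator $B_\ve$ in $L^2(\Gamma_\ve)$. Moreover,
\begin{equation}\label{eq:form}
|\ell_k(w)|\le C\|B_\ve^{1/2}w\|_\ve,\qquad\|B_\ve^{1/2}h_k\|_\ve\le C .
\end{equation}
The first bound follows from \eqref{eq:fried}. For the second, use the competitor equal to $h_k$ in $\Omega_{i,\ve}$ and to zero in $\Omega_{e,\ve}$.

\begin{lemma}
For $J\in L^\infty(0,T)^n$ problem \eqref{eq:micro} has a unique weak solution. It satisfies
\begin{equation}\label{eq:abstract}
\partial_tv_\ve+B_\ve v_\ve+I(v_\ve,g_\ve)=J\cdot\ell,\qquad g_\ve\in[0,1]^m,\qquad|\partial_tg_\ve|\le C .
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $g_\ve$ follow from (H2), whatever $v_\ve$ is. Taking $\phi=P_\ve w$ in \eqref{eq:weak} gives the equation in \eqref{eq:abstract}. The test functions without jump then determine $u_\ve$ from $v_\ve$ and $J$.

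Since $|I|\le C(1+|v|)$, Galerkin approximations are bounded in $L^2(0,T;\mathcal V_\ve)\cap H^1(0,T;\mathcal V_\ve')$, and hence compact in $L^2((0,T)\times\Gamma_\ve)$. The map $v\mapsto g$ is Lipschitz in this space, so we can pass to the limit.

Let $(\tilde v,\tilde g)$ be the difference of two solutions, one of which is $(v,g)$. As $\mathcal V_\ve\subset L^4(\Gamma_\ve)$, the term $\int(1+|v|)|\tilde g||\tilde v|$ in the energy inequality is at most $\fa(\tilde v,\tilde v)+C_\ve(1+\|v\|_{L^4}^2)\|\tilde g\|_\ve^2$. The coefficient is integrable in time, and Gr\"onwall's inequality gives uniqueness.
\end{proof}

Fix a target $V$, let $U$ solve the elliptic problem in \eqref{eq:macro} with $v=V$, and set
\[
S=\partial_tV-a\partial_1^2(V+U)+I(V,\bar g),\qquad F=S/\gamma(\bar g).
\]

\begin{lemma}\label{lm:source}
For all $t$,
\[
\|U\|_{C^{2,1/2}(\overline\Omega)}\le C/r,\qquad\|\partial_tU\|_{C^1(\overline\Omega)}\le C,\qquad|F|+|\partial_tF|\le C,\qquad|\nabla F|\le C/r .
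\]
\end{lemma}

\begin{proof}
Extend $V$ and $U$ oddly in $x_1$ and evenly in $x_2,x_3$ to the torus $\mathbf T$ with periods $2L,2,2$. Since $A$ is diagonal, $\dv A\nabla U=-a\partial_1^2V$ on $\mathbf T$. The conditions on the bases ensure that the extension of $\partial_1^2V$ is Lipschitz with constant $C/r$. They also ensure that $\partial_1^4V$ and $\partial_t\partial_1^4V$, taken in distributions on $\mathbf T$, are bounded by $\Lambda_1$. The Schauder estimate gives the bound for $U$. The $W^{2,p}$ estimate with $p>3$ bounds $\partial_tU$, $\partial_1^2U$ and $\partial_t\partial_1^2U$ in $C^1$ by $C$. Finally, $|\partial_t\bar g|\le C$, $|\nabla\bar g|\le C/r$, and $|\gamma(\bar g)|\ge c$ by (H3).
\end{proof}

The next lemma is a corrector estimate of the classical type. It is the only homogenization result we need, and it is linear.

\begin{lemma}\label{lm:hom}
Let $J$ be Lipschitz with $J(0)=0$, and let $\zeta$ solve
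\[
\partial_t\zeta+B_\ve\zeta=J\cdot\ell-J\cdot h+S-I(V,\bar g),\qquad\zeta(0)=0 .
\]
Then $\sup_t\|\zeta-V\|_\ve\le C\ve^{1/2}\mathcal N$, where $\mathcal N=r^{-1}+\|J\|_{W^{1,\infty}}$.
\end{lemma}

\begin{proof}
Put $U^e=U+J\cdot\Phi$, $U^i=V+U^e$ and $f=-a\partial_1^2U^i$. Then
\[
f=\dv A_e\nabla U^e,\qquad A_e\nabla U^e\cdot\nu=J\cdot b\ \text{ on }\Sigma,\qquad S-I(V,\bar g)-J\cdot h=\partial_tV+f .
\]
Define $U_\ve\in\mathcal H_\ve$ as follows. In the axon with axis $x'=x'_c$ let $U_\ve=U^i(t,x_1,x_c')$. In $\Omega_{e,\ve}$ let
\[
U_\ve=U^e+\ve\vartheta(x_1)\sum_jN_j(x/\ve)\,\partial_jU^e,\qquad\vartheta=\min\{1,x_1/\ve,(L-x_1)/\ve\}.
\]
By Lemma \ref{lm:source},
\begin{equation}\label{eq:jump}
\|[U_\ve]-V\|_\ve+\|\partial_t([U_\ve]-V)\|_\ve\le C\ve\mathcal N .
\end{equation}
Also, $\sigma_e\nabla U_\ve$ differs from $\sum_jq_j(x/\ve)\partial_jU^e$ by $O(\ve^{1/2}\mathcal N)$ in $L^2(\Omega_{e,\ve})$, the main error coming from the layers where $\vartheta<1$.

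Let $\phi\in\mathcal H_\ve$ with $\mathcal E(\phi,\phi)=1$, and let $\Xi\in C^{1/2}(\overline\Omega)$. For a periodic $p\in L^2(Y_l)$, $l=i,e$, we have
\begin{equation}\label{eq:aver}
\int_{\Omega_{l,\ve}}p(x/\ve)\,\Xi\phi\,dx=\Big(\int_{Y_l}p\,dy\Big)(\Xi,\phi^l)_\ve+O\big(\ve^{1/2}\|\Xi\|_{C^{1/2}}\big).
\end{equation}
To see this, replace $\Xi$ and $\phi$ by their means in each cell, and use the Poincar\'e and trace inequalities and \eqref{eq:fried}. In the same way, a bounded periodic factor in an integral of $\Xi\phi$ over a face of $\Sigma$ can be replaced by its mean, with the same error.

In the axons we integrate by parts in $x_1$ and use \eqref{eq:aver}:
\[
\sigma_i\int_{\Omega_{i,\ve}}\nabla U_\ve\cdot\nabla\phi\,dx=(f,\phi^i)_\ve+O(\ve^{1/2}\mathcal N).
\]
The fields $q_j$ are solenoidal and have no flux through the myelin and the nodes. Hence
\[
\int_{\Omega_{e,\ve}}\partial_jU^e\,q_j(x/\ve)\cdot\nabla\phi\,dx=\int_\Sigma q_j(x/\ve)\cdot\nu\,\partial_jU^e\phi\,ds-\int_{\Omega_{e,\ve}}q_j(x/\ve)\cdot\nabla\partial_jU^e\,\phi\,dx .
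\]
Each $q_j$ is smooth near the lateral faces of $Y$. By the divergence theorem applied to $y_kq_j$, the mean of $q_j\cdot\mathbf e_k$ over the face $y_k=0$ is $A_e\mathbf e_j\cdot\mathbf e_k$ for $k=2,3$. Summing over $j$, averaging, and adding the intracellular part, we get
\[
\mathcal E(U_\ve,\phi)=\int_\Sigma J\cdot b\,\phi\,ds+(f,[\phi])_\ve+O(\ve^{1/2}\mathcal N).
\]
Now take $\phi$ proportional to $P_\ve w$. Together with \eqref{eq:jump}, this shows that $d=\zeta-[U_\ve]$ satisfies
\[
|\langle\partial_td,w\rangle+\fa(d,w)|\le C\ve^{1/2}\mathcal N\,\fa(w,w)^{1/2},\qquad d(0)=0 .
\]
The choice $w=d$ and \eqref{eq:jump} finish the proof.
\end{proof}

\section{Auxiliary approximation problem}
\label{sec:aux}

We first construct the electrodes. We use the \L ojasiewicz inequality in the following form \cite[Theorem 6.4]{BM}. If $f_1,f_2$ are continuous subanalytic functions on a compact subanalytic set, and $f_2$ vanishes wherever $f_1$ does, then $|f_1|\ge c|f_2|^{\kappa'}$ for some $c,\kappa'>0$.

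\begin{proof}[Proof of Theorem \ref{th:five}]
For $b\in C_c^\infty(\Sigma_k)$ denote the activating function by $h[b]$. The potential is smooth in $\overline\Omega$, by reflection and elliptic regularity. Let $\mathcal G$ be the Green function of $-\dv A\nabla$ on the torus $\mathbf T$, which is real analytic away from the origin. By the method of images, for $x$ outside the support of $b$,
\[
h[b](x)=\int_\Sigma H(x,y)b(y)\,ds_y,\qquad H(x,y)=a\sum_{\varsigma\in\{\pm1\}^3}\varsigma_1\,(\partial_1^2\mathcal G)(x-\varsigma y),
\]
where $\varsigma y=(\varsigma_1y_1,\varsigma_2y_2,\varsigma_3y_3)$.

Choose three disjoint closed disks in each $\Sigma_k$. For some $d_0>0$ and any two points $x,\tilde x\in\overline\Omega$, one of these three disks is at distance at least $d_0$ from both points. Choose smooth functions $b_{k,j}$, $j\ge1$, each supported in one of the disks, with $\|b_{k,j}\|_{C^j}\le2^{-j}$, and spanning a dense subspace of $L^2$ of each disk. Given $b_k^0\in C_c^\infty(\Sigma_k)$ and a small $\theta>0$, put
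\[
b_k=b_k^0+\theta\sum_j\xi_{k,j}b_{k,j},
\]
where the $\xi_{k,j}$ are independent and uniformly distributed on $[-1,1]$. It suffices to prove that (H4) holds almost surely.

\emph{Step 1.} Fix $k$ and one of its disks, $\mathcal O$. Consider the compact semialgebraic set of triples $(x,\tilde x,\lambda)\in\overline\Omega\times\overline\Omega\times[-1,1]$ for which both points are at distance at least $d_0$ from $\mathcal O$. Put
\[
d_j=h[b_{k,j}](x)-\lambda h[b_{k,j}](\tilde x),\qquad\mathcal D=\sum_{j:\ \operatorname{supp}b_{k,j}\subset\mathcal O}4^{-j}d_j^2 .
\]
The $d_j$ in this sum extend holomorphically, with a common bound, to a fixed complex neighborhood of the compact set. So $\mathcal D$ is real analytic.

We claim that $\mathcal D>0$ if $x\in\Omega$ and $\tilde x\neq x$. Otherwise $\Theta(y)=H(x,y)-\lambda H(\tilde x,y)$ vanishes on $\mathcal O$. Its normal derivative vanishes there too, since $\Theta$ is even with respect to the lateral faces. Away from the finitely many images of $x$ and $\tilde x$, the function $\Theta$ is analytic on $\mathbf T$ and solves $\dv A\nabla\Theta=0$. Having zero Cauchy data, it vanishes identically. But exactly one term of $\Theta$ is singular at $y=x$, and that term is unbounded. This proves the claim.

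We apply the \L ojasiewicz inequality to $\mathcal D$ and $\dist(x,\partial\Omega)|x-\tilde x|$, for each of the disks. It gives $\kappa_1$ such that, for each $k$,
\begin{equation}\label{eq:loj}
\max_j|d_j|\ge c\delta^{\kappa_1}\quad\text{if }\dist(x,\partial\Omega)\ge\delta,\ |x-\tilde x|\ge\delta,\ |\lambda|\le1 .
\end{equation}

\emph{Step 2.} Fix $(x,\tilde x,\lambda)$ as in \eqref{eq:loj}. Conditioning on all $\xi_{k,j}$ but one, we see that $|h_k(x)-\lambda h_k(\tilde x)|\le\rho$ has probability at most $C\rho\delta^{-\kappa_1}$. The five electrodes are independent, so
\[
\mathbf P\big(|h(x)-\lambda h(\tilde x)|\le\rho\big)\le C\rho^5\delta^{-5\kappa_1}.
\]
Call a point $x$ with $\dist(x,\partial\Omega)\ge\delta$ \emph{bad} if $|h(x)-\lambda h(\tilde x)|<\rho$ for some pair $(\tilde x,\lambda)$ as in \eqref{eq:loj}. These pairs have a $\rho$-net of at most $C\rho^{-4}$ points, and the Lipschitz norm of $h$ has a deterministic bound. So a given $x$ is bad with probability at most $C\rho\delta^{-5\kappa_1}$.

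Take $\rho=\delta^{5\kappa_1+3}$. By Fubini's theorem and Markov's inequality, the bad set has measure greater than $\delta$ with probability at most $C\delta^2$. By the Borel--Cantelli lemma, almost surely its measure is at most $\delta$ for all small $\delta=2^{-j}$. The layer $\dist(x,\partial\Omega)<\delta$ has measure at most $C\delta$. Hence (H4) holds with $\kappa_0=5\kappa_1+4$.
\end{proof}

\begin{remark}\label{rem:four}
Four sources suffice if they are spread over $\Sigma$. Take three distinct vectors $\xi_1,\xi_2,\xi_3\in\rr^2$ for which $\Phi_k=\sin(\pi x_1/L)e^{\xi_k\cdot x'}$ solves $\dv A\nabla\Phi_k=0$. They lie on an ellipse, so they are not collinear. Let $\Phi_4(x)=\Phi_1(2x)$ and $b_k=A\nabla\Phi_k\cdot\nu$. Then $h=h_1(1,p)$, where
\[
p(x)=\big(e^{(\xi_2-\xi_1)\cdot x'},\ e^{(\xi_3-\xi_1)\cdot x'},\ 8\cos(\pi x_1/L)e^{\xi_1\cdot x'}\big).
\]
Therefore $|h(x)-\lambda h(\tilde x)|\ge c|h_1(x)||p(x)-p(\tilde x)|\ge c\sin(\pi x_1/L)|x-\tilde x|^2$, which gives (H4).
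\end{remark}

We turn to the approximation of $F$. The cosine transform on the unit sphere $\mathbf S\subset\rr^n$ maps $\mu$ to $\int_{\mathbf S}|\xi\cdot\xi'|\mu(\xi')\,d\xi'$. It multiplies spherical harmonics of even degree $j$ by a nonzero number whose reciprocal is $O(j^{(n+2)/2})$, see \cite[Section 3.4]{Gro}. Consequently, every even $q\in C^{n+2}(\mathbf S)$ is the transform of some $\mu$ with $\|\mu\|_{L^1}\le C\|q\|_{C^{n+2}}$.

\begin{lemma}\label{lm:ridge}
For small $\eta$ there are a polynomially bounded integer $M$, unit vectors $\xi_1,\dots,\xi_M\in\rr^n$, and Lipschitz functions $c_l(t)$ with $|c_l|+|c_l'|\le M$, such that
\[
Q(t,x)=\sum_{l=1}^Mc_l(t)\,|\xi_l\cdot h(x)|
\]
satisfies $|Q|\le C$ on $[0,T]\times\overline\Omega$ and $\sup_t\|Q-F\|_{L^2(\Omega)}\le C\eta$.
\end{lemma}

The terms of $Q$ are large. It will be essential that their sum is bounded independently of $r$ and $\eta$.

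\begin{proof}
Fix $t$ first. Treating the positive and negative parts separately, we may assume $F\ge0$. Put
\[
\rho=\eta^{2\kappa_0},\qquad\delta=r\eta\rho,\qquad\theta=\frac{\delta^{\kappa_0}}{1+\max|h|},\qquad X=X_{\eta^2}\cap X_\delta .
\]
Then $|\Omega\setminus X|\le2\eta^2$, and $|h|\ge\rho$ on $X$ by (H4) with $\lambda=0$. Write $\hat h=h/|h|$ and $d(\xi,\xi')=\min|\xi\pm\xi'|$.

Suppose that $x\in X$, $h(\tilde x)\ne0$ and $d(\hat h(x),\hat h(\tilde x))<\theta$. If $|h(\tilde x)|\ge|h(x)|$, then (H4) with $\lambda=\pm|h(x)|/|h(\tilde x)|$ gives $|x-\tilde x|<\delta$. If $|h(\tilde x)|<|h(x)|$ and $\tilde x\in X$, the same follows by exchanging the two points. Since $h$ is Lipschitz and $|\nabla F|\le C/r$, we conclude that
\begin{equation}\label{eq:close}
|h(\tilde x)|\le(1+C\eta)|h(x)|\ \text{ in all cases},\qquad|F(x)-F(\tilde x)|\le C\eta\ \text{ if }\tilde x\in X .
\end{equation}
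Define an even function on $\mathbf S$ by
\[
q(\xi)=\sup_{x\in X}\frac{F(x)}{|h(x)|}\Big(1-\frac{d(\xi,\hat h(x))}\theta\Big)_+ .
\]
Its Lipschitz norm is at most $C/(\rho\theta)$. Consider $|h|\,q(\hat h)$, extended by zero where $h=0$. By \eqref{eq:close} this function lies between $0$ and $C$ on $\overline\Omega$, and between $F$ and $F+C\eta$ on $X$. So it differs from $F$ by at most $C\eta$ in $L^2(\Omega)$.

Mollify $q$ to obtain an even $\tilde q$ with $|\tilde q-q|\le\eta$ and a polynomially bounded $C^{n+2}$ norm. It is the cosine transform of some $\mu$ with $\|\mu\|_{L^1}\le M_1$, where $M_1\geq1$ is polynomially bounded and independent of $t$. Divide $\mathbf S$ into polynomially many pieces of diameter at most $\eta/M_1$. Pick a point $\xi_l$ in each, and let $c_l$ be the integral of $\mu$ over that piece. Then $|\sum_lc_l|\xi_l\cdot\xi|-q(\xi)|\le2\eta$ on $\mathbf S$. Substituting $\xi=\hat h(x)$ and multiplying by $|h(x)|$ gives the assertion at the chosen time.

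Do this, with the same $\xi_l$, on a uniform grid of times with mesh of order $\eta$, and interpolate the $c_l$ linearly. The estimates persist because $|\partial_tF|\le C$. Adding zero terms if necessary, we may use one number $M$ for all the bounds.
\end{proof}

\section{Justification of the stimulation protocol}
\label{sec:just}

All bursts have one of two shapes, each the time reversal of the other.

\begin{lemma}\label{lm:shape}
There are $\psi_\pm\in C^\infty([0,1])$, vanishing together with their first derivatives at $0$ and $1$, such that, with $Z_\pm(s)=\int_0^s\sg\psi_\pm\,ds'$,
\[
\int_0^1s^k\psi_\pm\,ds=0\ \ (0\le k\le4),\qquad\int_0^1|\psi_\pm|^{-1/4}ds<\infty,\qquad-\int_0^1\psi_\pm Z_\pm\,ds=\pm1 .
\]
\end{lemma}

\begin{proof}
The polynomial $\psi_0=\frac{d^5}{ds^5}\big(s^7(1-s)^7\big)$ has degree nine, double zeros at $0$ and $1$, and five simple zeros in between. It has all the listed properties except the last. The corresponding zigzag function $Z_0$ does not agree with a polynomial on $\{\psi_0\ne0\}$. Hence there is a smooth $\chi$, compactly supported in this set, whose moments of order at most four vanish while $\int\chi Z_0\neq0$. For small $\theta$ the function $\psi=\psi_0+\theta\chi$ has the same sign as $\psi_0$, so $Z=Z_0$, and we can choose $\theta$ with $\int\psi Z\ne0$. Replacing $\psi(s)$ by $\psi(1-s)$ replaces $Z(s)$ by $Z(1)-Z(1-s)$, and so changes the sign of $\int\psi Z$. It remains to multiply by a positive constant.
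\end{proof}

Take $Q$ from Lemma \ref{lm:ridge}. Let $\tau<1/2$ be a time step such that $T/\tau$ is an integer, and let $t_j=j\tau$. We run cyclically through the terms of $Q$, using one term in each step. Let $l(j)\in\{1,\dots,M\}$ be congruent to $j$ modulo $M$, and put
\[
p_j=M|c_{l(j)}(t_j)|\,\xi_{l(j)},\qquad f_j=p_j\cdot h .
\]
In the $j$th step $(t_j,t_{j+1}]$ we write $s=(t-t_j)/\tau^2$. We take $(\psi,Z)=(\psi_+,Z_+)$ if $c_{l(j)}(t_j)\ge0$, and $(\psi,Z)=(\psi_-,Z_-)$ otherwise. The currents are
\begin{equation}\label{eq:J}
J(t)=\tau^{-5}\psi'(s)\,p_j\quad\text{for }s\le1,\qquad J(t)=0\quad\text{for }s>1 .
\end{equation}
They do not depend on $\ve$, have zero mean in each step, and satisfy $J(0)=0$ and $\|J\|_{W^{1,\infty}}\le CM^2\tau^{-7}$.

In the rest of this section we drop the index $\ve$ from $v_\ve$, $g_\ve$, $B_\ve$ and $\|\cdot\|_\ve$. The constants do not depend on $M$ or $\tau$. Let $\zeta$ be as in Lemma \ref{lm:hom} and put $z=\zeta-V$. For Lipschitz $f$ we have $\|f\|\le\|f\|_{L^2(\Omega)}+C\ve\operatorname{Lip}f$, and $\operatorname{Lip}(Q-F)\le C(M^2+r^{-1})$. Thus, if
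\begin{equation}\label{eq:eps}
\ve^{1/2}\big(r^{-1}+M^2\tau^{-7}\big)\le\eta,
\end{equation}
which we assume from now on, Lemmas \ref{lm:hom} and \ref{lm:ridge} give
\begin{equation}\label{eq:small}
\sup_t\|z\|+\sup_t\|\gamma(\bar g)Q-S\|\le C\eta .
\end{equation}

We first separate off the response of the membrane with frozen gates. Put $g^j=g(t_j)$. The operator $\mathcal A_j=B+G(g^j)$ is self-adjoint and positive, however rough $g^j$ may be. Define $y$ in the $j$th step by
\[
\partial_ty+\mathcal A_jy=J\cdot h,\qquad y(t_j+0)=0 .
\]

\begin{lemma}\label{lm:linear}
In the $j$th step,
\begin{align}
\|y-\tau^{-3}\psi(s)f_j\|&\le CM^2\tau^{-2}&&\text{for }s\le1,\label{eq:y1}\\
\|y\|&\le CM^2\tau^{-2}s^{-11/2}&&\text{for }s\ge1 .\label{eq:y2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:form}, $|f_j|\le CM^2$ and $\|\mathcal A_j^{1/2}f_j\|\le CM^2$. Duhamel's formula reads
\[
y=\tau^{-3}\int_0^{\min\{s,1\}}e^{-(s-s')\tau^2\mathcal A_j}f_j\,\psi'(s')\,ds' .
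\]
Since $\|(e^{-t\mathcal A_j}-1)f_j\|\le t^{1/2}\|\mathcal A_j^{1/2}f_j\|$, we get \eqref{eq:y1}.

For $s\ge1$ we have $y=\tau^{-3}e^{-(s-1)\tau^2\mathcal A_j}\mathfrak m(\tau^2\mathcal A_j)f_j$, where $\mathfrak m(\lambda)=\int_0^1e^{-(1-s')\lambda}\psi'(s')\,ds'$. The moments of $\psi'$ of order at most five vanish, so $|\mathfrak m(\lambda)|\le C\min\{1,\lambda^6\}$ for $\lambda\ge0$. Considering $s\le2$ and $s\ge2$ separately, we find
\[
e^{-(s-1)\lambda}|\mathfrak m(\lambda)|\le C\lambda^{1/2}s^{-11/2}.
\]
Now \eqref{eq:y2} follows from the spectral theorem.
\end{proof}

Define $w$ and the \emph{rectified current} $W$ by
\[
v=V+z+y+w,\qquad W=-\big(G(g)-G(g^j)\big)y .
\]
Subtracting the equations for $\zeta$ and $y$ from \eqref{eq:abstract}, we obtain in each step
\begin{equation}\label{eq:w}
\partial_tw+Bw=W-S-G(g)(w+z)-\big(I(V,g)-I(V,\bar g)\big).
\end{equation}
We have $w(0)=0$. At $t_j$ the function $w$ jumps by $y(t_j-0)$, and by \eqref{eq:y2} the norms of all these jumps add up to at most $CM^2\tau^{5/2}$.

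By \eqref{eq:abstract}, $|W|\le C(t-t_j)|y|$. So Lemma \ref{lm:linear} gives
\begin{equation}\label{eq:W}
\int_{t_j}^{t_j+\tau^2}\|W\|\,dt\le CM^2\tau,\qquad\int_{t_j+\tau^2}^{t_{j+1}}\|W\|\,dt\le CM^2\tau^2 .
\end{equation}
Duhamel's formula for \eqref{eq:w} and Gr\"onwall's inequality now yield the rough bound
\begin{equation}\label{eq:rough}
\sup_t\|w\|\le CM^2 .
\end{equation}
This is enough to identify $W$. Put $\gamma_0=\frac12\nabla G\cdot(K^++K^-)$, and define in the $j$th step
\[
W_0=-\tau^{-1}\psi(s)\big(\gamma_0(g^j)\,s\,f_j+\gamma(g^j)Z(s)|f_j|\big)\ \text{ for }s\le1,\qquad W_0=0\ \text{ for }s>1 .
\]

\begin{lemma}\label{lm:rect}
For every $j$,
\[
\int_{t_j}^{t_{j+1}}\|W-W_0\|\,dt\le CM^2\tau^{5/4},\qquad\int_{t_j}^{t_{j+1}}W_0\,dt=M\tau\,c_{l(j)}(t_j)\,\gamma(g^j)\,|\xi_{l(j)}\cdot h| .
\]
\end{lemma}

\begin{proof}
The identity follows from Lemma \ref{lm:shape} and $dt=\tau^2ds$. By \eqref{eq:W}, the inequality needs proof only for the interval $s\le1$. There, by \eqref{eq:y1} and \eqref{eq:rough},
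\[
v=\tau^{-3}\psi(s)f_j+\varrho,\qquad\|\varrho\|\le CM^2\tau^{-2}.
\]
Define the bounded function $E$ by
\[
K(v,g)=\tfrac12(K^++K^-)(g)+\tfrac12(K^+-K^-)(g)\,\sg(\psi(s)f_j)+E .
\]
We claim that, wherever $\psi(s)\ne0$,
\[
|f_j||E|\le C\tau^3\,\frac{1+|\varrho|}{|\psi(s)|}.
\]
If $|\varrho|\ge\frac12\tau^{-3}|\psi f_j|$, this holds because $E$ is bounded. Otherwise $v$ has the sign of $\psi f_j$ and $|v|\ge\frac12\tau^{-3}|\psi f_j|$, so the claim follows from the bound $|E|\le C/|v|$ given by (H2). Since also $|f_j||E|\le CM^2$, we obtain
\[
\|f_jE\|\le CM^2\min\{1,\tau/|\psi(s)|\}\le CM^2\tau^{1/4}|\psi(s)|^{-1/4}.
\]
By Lemma \ref{lm:shape}, $\int_0^1\|f_jE\|\,ds\le CM^2\tau^{1/4}$.

During the burst $|g-g^j|\le C\tau^2$, and $\gamma_0,\gamma$ are Lipschitz. Integrating $\partial_tG(g)=\nabla G(g)\cdot K(v,g)$ therefore gives
\[
G(g)-G(g^j)=\tau^2\big(\gamma_0(g^j)s+\gamma(g^j)Z(s)\sg f_j\big)+\tau^2\int_0^s\nabla G(g)\cdot E\,ds'+O(\tau^4)
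\]
pointwise on $\Gamma_\ve$. Multiply by $-\tau^{-3}\psi(s)f_j$. The first term becomes $W_0$, and the other two have norm at most $CM^2\tau^{-3/4}$. By \eqref{eq:y1}, replacing $\tau^{-3}\psi f_j$ by $y$ changes the product by at most $CM^2$ in norm. The burst lasts a time $\tau^2$, so the lemma follows.
\end{proof}

Over many steps $W_0$ acts as the source $\gamma(g)Q$.

\begin{lemma}\label{lm:average}
For all $t\le T$,
\[
\Big\|\int_0^te^{-(t-t')B}\big(W_0-\gamma(g)Q\big)(t')\,dt'\Big\|\le CM^3\tau\log(1/\tau).
\]
\end{lemma}

\begin{proof}
Let $\Psi(t)=\int_0^t(W_0-\gamma(g)Q)\,dt'$. In a cycle of $M$ consecutive steps each index $l$ occurs once. The cycle lasts a time $M\tau$, and $c_l\gamma(g)$ is Lipschitz in $t$ with constant $CM$ at every point of $\Gamma_\ve$. By Lemma \ref{lm:rect}, the increment of $\Psi$ over a cycle is therefore at most $M\cdot M\tau\cdot CM^2\tau$. There are at most $T/(M\tau)$ complete cycles, and an incomplete one contributes at most $CM^3\tau$. Hence
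\[
|\Psi|\le CM^3\tau,\qquad|\partial_t\Psi|\le CM^2\tau^{-1}.
\]
We use the second bound for the part $t'>t-\tau^2$ of the integral. In the remaining part we integrate by parts, and use the first bound together with $\|Be^{-tB}\|\le1/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
In \eqref{eq:w} write
\[
W-S=(W-W_0)+\big(W_0-\gamma(g)Q\big)+\big(\gamma(g)-\gamma(\bar g)\big)Q+\big(\gamma(\bar g)Q-S\big).
\]
The first two terms are controlled by Lemmas \ref{lm:rect} and \ref{lm:average}, and the last by \eqref{eq:small}. Since $|Q|\le C$ and $|V|\le\Lambda$, the third term and the difference $I(V,g)-I(V,\bar g)$ are bounded pointwise by $C|g-\bar g|$. Put $g^*(t,x)=\sup_{t'\le t}|g-\bar g|(t',x)$. Duhamel's formula, with the jumps of $w$ included, gives
\[
\|w(t)\|\le C\big(M^3\tau^{1/4}+\eta\big)+C\int_0^t\big(\|w\|+\|g^*\|\big)\,dt' .
\]

Let $\mathcal T=\bigcup_j[t_j+\tau^{3/2},t_{j+1}]$. It contains $T$, and its complement in $[0,T]$ has measure $T\tau^{1/2}$. On $\mathcal T$ we have $s\ge\tau^{-1/2}$, so $\|y\|\le CM^2\tau^{3/4}$ there by \eqref{eq:y2}. As $K$ is bounded and Lipschitz,
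\[
|\partial_t(g-\bar g)|\le C\big(|g-\bar g|+|w|+|z|+\min\{1,|y|\}\big).
\]
Integrating in time and then taking norms, we get
\[
\|g^*(t)\|\le C\big(\tau^{1/2}+M^2\tau^{3/4}+\eta\big)+C\int_0^t\big(\|w\|+\|g^*\|\big)\,dt' .
\]
The constants in front of the integrals do not depend on $M$. So Gr\"onwall's inequality and the decomposition $v-V=z+y+w$ give
\[
\sup_{t\in\mathcal T}\|v(t)-V(t)\|+\|g^*(T)\|\le C\big(M^3\tau^{1/4}+\eta\big).
\]
Choose $\tau$ between $\frac12(\eta/M^3)^4$ and $(\eta/M^3)^4$, with $T/\tau$ an integer. The right-hand side is then at most $C\eta$, and so is the measure of the complement of $\mathcal T$. Both $M$ and $1/\tau$ are polynomially bounded. Hence so are the currents \eqref{eq:J}, and \eqref{eq:eps} holds for $\ve\le(r\eta)^\kappa$ if $\kappa$ is large. Replacing $\eta$ by $\eta/C$ and increasing $\kappa$ gives the theorem.
\end{proof}

\section{Lower bound for a passive membrane}
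\label{sec:passive}

\begin{proof}[Proof of Theorem \ref{th:passive}]
Let $\mathcal A=B_\ve+G$. By the first bound in \eqref{eq:form}, $\ell_k(w)=(\rho_k,\mathcal A^{1/2}w)_\ve$ for some $\rho_k$ with $\|\rho_k\|_\ve\le C$. Therefore
\[
v_\ve(T)=\sum_{k=1}^n\int_0^TJ_k(T-t)\,\Theta_k(t)\,dt,\qquad\Theta_k(t)=\mathcal A^{1/2}e^{-t\mathcal A}\rho_k .
\]
The functions $\Theta_k$ are holomorphic for $\operatorname{Re}t>0$, and $\|\Theta_k(t)\|_\ve\le C(\operatorname{Re}t)^{-1/2}$.

Fix an integer $d\ge1$. On each interval $[\theta,2\theta]$ with $\theta=2^{-j}T$, $1\le j\le d$, replace $\Theta_k$ by its Taylor polynomial of degree $d-1$ at the midpoint. Cauchy's estimates in the disk of radius $\theta$ bound the error by $C2^{-d}\theta^{-1/2}$. The interval $[0,2^{-d}T]$ contributes at most $C2^{-d/2}\|J\|_{L^\infty}$ to the integral. So the span $\mathcal X$ of all the Taylor coefficients, which does not depend on $J$, satisfies
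\[
\dim\mathcal X\le nd^2,\qquad\dist(v_\ve(T),\mathcal X)\le C2^{-d/2}\|J\|_{L^\infty}.
\]

The $f_p$ are mutually orthogonal. If $\dist(f_p,\mathcal X)\le\frac34\|f_p\|_\ve$, then the projection of $f_p/\|f_p\|_\ve$ onto $\mathcal X$ has squared norm at least $7/16$. By Bessel's inequality this happens for at most $\frac{16}7nd^2$ squares. With $d=\lfloor1/(3r\sqrt n)\rfloor$, this is less than half of the $r^{-2}$ squares. For every other square, $\|v_\ve(T)-f_p\|_\ve\le\frac12\|f_p\|_\ve$ implies
\[
C2^{-d/2}\|J\|_{L^\infty}\ge\tfrac14\|f_p\|_\ve\ge\tfrac14c_0r .
\]
For small $r$ this gives $\|J\|_{L^\infty}\ge e^{c/r}$.
\end{proof}

\end{document}
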